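\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A quadratic-non-quadratic Dehn function\\ from a counter machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Ol'shanskii's theorem that the Dehn
function of a finitely presented multiple HNN extension of a free group can be
quadratic on arbitrarily long intervals and jump to $n^2\log n/\log\log n$
between them.
\end{abstract}

\section{Introduction}

Let a group $G$ be given by a finite presentation. The {\em area} of a word
equal to $1$ in $G$ is the least number of cells in a van Kampen diagram with
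this boundary label. The {\em Dehn function} $f(n)$ is the largest area of such
a word of length at most $n$. Two functions $f,g$ are {\em equivalent} if
$f(n)\le Cg(Cn)+Cn+C$ for some constant $C$, and vice versa. The equivalence
class of the Dehn function depends only on $G$.

A subquadratic Dehn function is linear \cite{Gr}, \cite{Bo}, whereas above
$n^2$ a great variety of functions occurs \cite{SBR}, \cite{OS1}, \cite{O3}.
Ol'shanskii \cite{O1} discovered that a Dehn function may leave the quadratic
level and come back to it infinitely often. Our purpose is to give a simpler
proof of his theorem.

\begin{theorem}[Ol'shanskii]\label{th1}
Put $\log' n=\max(\log_2 n,1)$ and $\Psi(n)=n^2\log' n/\log'\log' n$. There
exist a finitely presented multiple HNN extension $G$ of a free group and
positive constants $c_1,\dots,c_5$ such that the Dehn function $f$ of $G$ has
the following properties:

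(1) $c_1n^2\le f(n)\le c_2\Psi(n)$ for all sufficiently large $n$;

(2) $f(n_i)\ge c_3\Psi(n_i)$ along some sequence $n_i\to\infty$;

(3) $f(n'_i)\le c_4(n'_i)^2$ along some sequence $n'_i\to\infty$;

(4) for some sequences $d_i\to\infty$ and $\lambda_i\to\infty$, the inequality
$f(x)\le c_4x^2$ holds at all integers
$x\in\bigcup_i[d_i/\lambda_i,\ \lambda_id_i]$;

(5) $f(x)\le c_4n_i^2$ for every $n_i$ from (2) and every integer
$x\le c_5n_i$; in particular, $f([c_5n_i])/f(n_i)\to0$.
\end{theorem}

Ol'shanskii and Sapir \cite{OS2} deduced from (4) and (5) that $G$ has two
non-homeomorphic asymptotic cones.

Our group differs from the one in \cite{O1}, and its sequences grow like
squares of factorials rather than doubly exponentially. Put
$$N_0=1,\qquad N_k=(4k+2)N_{k-1}\quad(k\ge1).$$
We shall find a positive integer $K$ such that, for every $k\ge1$,
\begin{align}
f(n)&\le K\,(n^2+nkN_k^2) &&\text{if } n\le N_{k+1}^2/K,\label{upper}\\
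f(n)&\ge K^{-1}(n^2+nkN_k^2) &&\text{if } n\ge KN_k^2.\label{lower}
\end{align}
These two inequalities imply (1)--(5). They also determine $f$ up to
equivalence.

The group in \cite{O1} is an $S$-machine built from several copies of the
binary adding machine of \cite{OS1}. Its areas are estimated by two inductions
which rest on the technique of \cite{OS1}: a modified length function, surgery
on combs, and the dispersion of a chord diagram. Later bounds at the quadratic
level \cite{O2}, \cite{O3} use combs and a further invariant, the mixture, and
these arguments are still being adapted in recent work such as \cite{GW}.

We make two changes. First, our machine works with integers instead of words.
Its computations are controlled by two explicit invariants, and the factor
$\log n/\log\log n$ appears as the inverse of the factorial. Second, we
estimate the area of a diagram by a direct summation, with no induction,
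surgery, dispersion or mixture. We cover each $\theta$-band by trapezia with
twelve-letter bases and extend each trapezium as far as possible. Its top and
bottom are then bounded in terms of the part of the boundary lying between its
two sides. Along one $\theta$-band these parts of the boundary overlap
boundedly, and this yields the term $n^2$. The exceptional trapezia are counted
by planarity.

Several ideas are borrowed. $S$-machines, bands and trapezia come from
\cite{SBR}, and we write the relations in the form used in \cite{OS1}. Trapezia
with bases of bounded length are central in \cite{OS1} too, and our lower
bound, obtained by placing many copies of one trapezium side by side, follows
that paper. The plan of using a sparse family of computations that are wide in
the middle and narrow at both ends is Ol'shanskii's \cite{O1}. The check that
we insert between consecutive rules is a one-letter version of the control
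heads of \cite{O2} and the primitive machines of \cite{O3}. Counter machines
are classical \cite{Mi}. The only results used without proof are van Kampen's
lemma and the fact that the base group embeds in an HNN extension \cite{LS}.

Section 2 describes a machine $Z$ computing the numbers $N_k$. In Section 3 we
convert it into a machine $\M$ and a group $G$. For every $k$, the machine $\M$
has a computation whose length is of order $N_k^2$, whose width is of order
$N_k$, and whose ends are about $k$ times narrower. Section 4 shows that
nothing worse can happen. We prove (\ref{upper}) in Section 5, and
(\ref{lower}) and the theorem in Section 6. Throughout, $X=O(Y)$ means that
$|X|\le CY$ for an absolute constant $C$.

\section{Multiplying machine $Z$}

A {\em machine} with $d$ counters has finitely many states and finitely many
rules. A {\em configuration} $s(v)$ consists of a state $s$ and a vector
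$v\in\Z^d$; negative entries are allowed. Its {\em norm} is $|v|=\sum|v_i|$. A
{\em rule} is given by a source state $s$, a target state $s'$, a set of
{\em locked} counters, a permutation $\sigma$ of the coordinates, and a vector
$b\in\Z^d$. It applies to $s(v)$ if the locked coordinates of $v$ are zero, and
the result is $s'(\sigma v+b)$.

The {\em graph} of the machine has the configurations as vertices and the
applications of rules as edges. Edges may be crossed in either direction, so a
path spells a word in the rules and their inverses, called its {\em history}.
A {\em computation} is a path without backtracking. Since rules are injective,
this means that the history is freely reduced. The {\em length} of a
computation is the number of its edges, and its {\em area} is the sum of the
norms of its configurations. For $\ell\ge1$, an {\em $\ell$-computation} is one
whose first and last configurations have norms at most $\ell$. One step changes
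the norm by $O(1)$, so all norms in an $\ell$-computation of length $t$ are
$O(\ell+t)$.

The machine $Z$ has five counters, three states $\sA,\sB,\sC$, and the
following rules.

\begin{itemize}
\item $\zeta\colon\ \sA(0,0,0,0,z)\to\sA(0,0,0,0,z+1)$,

$\varepsilon\colon\ \sA(0,0,0,0,z)\to\sB(0,0,0,1,z)$.

{\em Comment.} The machine chooses a number $z$, which serves only to keep the
norm large.

\item $\alpha\colon\ \sB(i,j,x,y,z)\to\sB(i-1,j+1,x,y+4,z)$,

$\beta\colon\ \sB(0,j,x,y,z)\to\sB(j,0,x-1,y+2,z)$,

$\gamma\colon\ \sB(i,0,0,y,z)\to\sB(i+1,0,y,0,z)$.

{\em Comment.} These rules compute $N_1,N_2,\dots$, because for all integers
$k,y,z$ we have
\begin{equation}\label{mult}
\sB(k-1,0,0,y,z)\xrightarrow{\ \gamma\ }\sB(k,0,y,0,z)
\xrightarrow{(\alpha^k\beta)^y}\sB(k,0,0,(4k+2)y,z).
\end{equation}

\item $\delta\colon\ \sB(i,0,0,y,z)\to\sC(i,0,0,y,z)$,

$\bar\alpha\colon\ \sC(i,j,x,y,z)\to\sC(i-1,j+1,x,y+4,z+4)$,

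$\bar\beta\colon\ \sC(0,j,x,y,z)\to\sC(j,0,x-1,y+2,z+2)$.

{\em Comment.} In state $\sC$ the last multiplication can be undone, and $z$
then decreases together with $y$.
\end{itemize}

Thus, for $k\ge1$, the history
$$\zeta^{N_k}\,\varepsilon\,
\Big(\prod_{r=1}^k\gamma(\alpha^r\beta)^{N_{r-1}}\Big)\,\delta\,
(\bar\alpha^k\bar\beta)^{-N_{k-1}}$$
defines a computation of length $O(N_k)$,
\begin{equation}\label{model}
\sA(0,0,0,0,0)\to\dots\to\sC(k,0,N_{k-1},0,0).
\end{equation}

We now consider arbitrary computations. The rules
$\alpha,\beta,\bar\alpha,\bar\beta$ preserve the numbers
$$k=i+j,\qquad N=y-4j+(4k+2)x.$$
Moreover, $\alpha,\beta$ preserve $z$, and $\bar\alpha,\bar\beta$ preserve
$z-y$. Note that $|4k+2|\ge\max(2,|k|+1)$ for every integer $k$. In particular,
a configuration of norm at most $\ell$ satisfies
\begin{equation}\label{inv}
|k|\le\ell,\qquad |N|\le2\,|4k+2|\,\ell.
\end{equation}
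Let $T(k,N,z)$ be the graph formed by the $\sB$-configurations with given
$k,N,z$ and by the $\alpha$- and $\beta$-edges between them. Its {\em root} is
the vertex with $j=x=0$, that is, $\sB(k,0,0,N,z)$.

\begin{lemma}\label{tree}
The graph $T(k,N,z)$ is a tree, and every $\ell$-computation in it has length
$O(\ell)$. The same holds for the graph formed by the $\sC$-configurations with
given $k$, $N$ and $z-y$.
\end{lemma}

\begin{proof}
The vertices are parametrized by $(j,x)\in\Z^2$. For each $x$ the
$\alpha$-edges form a line, and this line is joined to the line $x-1$ by a
single $\beta$-edge $(k,x)\to(0,x-1)$. So the graph is a tree, and up to
inversion the history of a computation is $\alpha^u$ or
$\alpha^u\beta(\alpha^k\beta)^t\alpha^v$ with $t\ge0$.

In the first case $|u|\le2\ell$. In the second case $u$ is the initial value of
$i$ and $v$ is the final value of $j$, so $|u|,|v|\le\ell$. The total change of
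$y$ is $4u+4v+2+t(4k+2)$, and it is $O(\ell)$. Hence
$t(|k|+1)\le t|4k+2|=O(\ell)$. The proof for $\sC$ is the same.
\end{proof}

\begin{lemma}\label{string}
Every component of the graph formed by the $\alpha$-, $\beta$- and
$\gamma$-edges is a tree. It is a string of trees $T(k,N,z)$ with fixed $z$ and
consecutive values of $k$, in which $|N|$ at least doubles from each tree to
the next. Every $\ell$-computation in it has length $O(\ell)$.
\end{lemma}

\begin{proof}
Exactly one $\gamma$-edge leaves $T(k-1,y,z)$. By (\ref{mult}), it goes from
the root of this tree to $T(k,(4k+2)y,z)$. Since $4k+2\ne0$, at most one
$\gamma$-edge enters each tree. This proves the first two statements.

By Lemma \ref{tree}, we may assume that the computation crosses $m\ge1$
$\gamma$-edges. It crosses all of them in the same direction, say forward. So
$k$ is monotone, $|k|\le\ell$ and $|z|\le\ell$ throughout, and $m\le2\ell$. Let
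$y_1,\dots,y_m$ be the values of $y$ at the initial vertices of these edges.
Applying (\ref{inv}) to the last configuration, we get $|y_m|\le2\ell$, and
therefore $\sum|y_r|\le4\ell$.

By (\ref{mult}), the part of the computation between the $r$-th and the
$(r+1)$-st $\gamma$-edges has length $(|k|+1)|y_r|\le|y_{r+1}|$, where $k$ is
the current value of $i+j$. The parts before the first and after the last
$\gamma$-edge are $O(\ell)$-computations, and Lemma \ref{tree} applies to them.
\end{proof}

\begin{lemma}\label{Z}
For every $\ell$-computation of $Z$, one of the following holds:

(a) its length is $O(\ell)$;

(b) for some $k\ge1$ with $N_{k-1}/2\le\ell<N_k$, its length is $O(N_k)$ and
its area is at least $N_k^2/16$.
\end{lemma}

\begin{proof}
Remove the $\delta$- and $\varepsilon$-edges from the graph of $Z$. The
remaining components are trees, and an $\ell$-computation in one of them has
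length $O(\ell)$. This is clear for the state $\sA$ and was proved above for
$\sB$ and $\sC$. A computation that enters one of these trees cannot leave it
by the same edge. A $\sC$-component meets only one $\delta$-edge. A
$\sB$-component meets at most one $\varepsilon$-edge, since $z$ is constant on
it. Hence the states of the components successively visited form a subword of
$\sC\sB\sC$ or of $\sC\sB\sA\sB\sC$. So the length is $O(\ell+L)$, where $L$ is
the largest norm of an endpoint of a $\delta$- or $\varepsilon$-edge of the
computation ($L=0$ if there are none).

If a $\delta$-edge is crossed at the vector $(k,0,0,N,z)$, then the adjacent
$\sC$-component contains an end of the computation. Therefore
\begin{equation}\label{junction}
|k|\le\ell,\qquad |z-N|\le\ell,\qquad |N|\le2\,|4k+2|\,\ell.
\end{equation}

Suppose that $\sA$ does not occur. If one $\delta$-edge is crossed, then an end
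of the computation is in state $\sB$, so $|z|\le\ell$ in (\ref{junction}) and
$L=O(\ell)$. If two are crossed, they start at the roots of different trees
$T(k,N,z)$ and $T(k',N',z)$ of one string. We may assume that $|N'|\ge2|N|$.
Then (\ref{junction}) gives $|N'|\le2|N'-N|\le4\ell$, and again $L=O(\ell)$.
Thus (a) holds.

Suppose that $\sA$ occurs. Each maximal subcomputation in state $\sB$ then has
an end $\sB(0,0,0,1,z)$. No $\gamma$-edge enters $T(0,1,z)$, because $1$ is
odd. So the string containing this subcomputation consists of the trees
$T(k,N_k,z)$, $k\ge0$. If the other end of the subcomputation is an end of the
whole computation, then $|z|\le\ell$. Otherwise it is an endpoint
$\sB(k,0,0,N_k,z)$ of a crossed $\delta$-edge, and $|z|\le N_k+\ell$.

Take the largest $k$ arising in the latter way, or $k=0$ if there is none. Then
$L=O(\ell+N_k)$, and (a) holds if $N_k\le\ell$. If $N_k>\ell$, then $k\ge1$,
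the length is $O(N_k)$, and $N_{k-1}\le2\ell$ by (\ref{junction}). In this case
the computation or its inverse contains (\ref{mult}) with $y=N_{k-1}$. There
the fourth counter grows from $0$ to $N_k$ by steps of at most $4$, so at least
$N_k/8$ configurations have norm at least $N_k/2$.
\end{proof}

\section{How the machine $\M$ simulates $Z$}

We first remove the permutations by recording them in the state. Let $Z'$ have
the states $(s,\pi)$, where $s$ is a state of $Z$ and $\pi$ is a permutation of
the five coordinates. The configuration $(s,\pi)(u)$ stands for $s(\pi u)$. For
each rule $s(v)\to s'(\sigma v+b)$ of $Z$ and each $\pi$, the machine $Z'$ has
the rule
$$(s,\pi)(u)\to(s',\sigma\pi)\big(u+(\sigma\pi)^{-1}b\big),$$
applicable when the original rule applies to $s(\pi u)$. The graph of $Z'$
covers the graph of $Z$, and the covering preserves norms. So Lemma \ref{Z}
holds for $Z'$, and the computations (\ref{model}) lift to $Z'$. A rule of $Z'$
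only locks some counters and adds a vector $b$, where $|b|\le10$ and all
$|b_p|\le4$.

The machine $\M$ has ten counters, grouped in the {\em pairs} $\{2p-1,2p\}$,
$p=1,\dots,5$. Its rules involve no permutations. The states of $Z'$ are the
{\em main} states of $\M$. Every rule $\rho\colon s(v)\to s'(v+b)$ of $Z'$ is
replaced by a {\em chain}
$$s\to\rho_1\to\rho_2\to\dots\to\rho_{10}\to s'$$
of ten new states and eleven {\em connecting} rules, with one {\em loop} at
each new state. These rules are defined as follows.

\begin{itemize}
\item The loops at $\rho_{2p-1}$ and $\rho_{2p}$ lock nothing. Each of them
subtracts $1$ from the counter $2p-1$ and adds $1$ to the counter $2p$.

\item The connecting rule $\rho_{2p-1}\to\rho_{2p}$ locks the counter $2p-1$
and all even counters except $2p$. The other six connecting rules lock all even
counters.

\item The last rule $\rho_{10}\to s'$ also locks the counter $2p-1$ whenever
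$\rho$ locks the counter $p$. For each $p$, it adds $b_p$ to the counter
$2p-1$. The other connecting rules add nothing.
\end{itemize}

{\em Comment.} Before executing $\rho$, the machine moves each of the five
numbers to the other counter of its pair and back. This gives the following
properties.

\medskip
(P1) Every connecting rule locks at least one counter of every pair.

(P2) In every chain, each of the ten counters is locked by some connecting
rule.

(P3) The sum of the two counters of a pair is changed only by the last rules of
chains, and by at most $4$.
\medskip

For $v\in\Z^5$, put $\hat v=(v_1,0,v_2,0,\dots,v_5,0)$.

\begin{lemma}\label{simul}
To each application $s(v)\to s'(v')$ of a rule of $Z'$ there corresponds an
$\M$-computation $s(\hat v)\to\dots\to s'(\hat v')$ of length $11+2|v|$, in
which all configurations except possibly the last have norm $|v|$. Replacing
edges by these computations gives a bijection from the non-empty
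$Z'$-computations to the non-empty $\M$-computations that begin and end in main
states.
\end{lemma}

\begin{proof}
The loop at a new state changes a counter locked by the incoming connecting
rule, and also a counter locked by the outgoing one. So a computation cannot
enter this state and leave it by the same connecting rule. Hence, between two
successive visits to main states, it runs through a whole chain in one
direction.

Consider the forward direction. The first rule requires a vector of the form
$\hat v$. The locks then force the exponents of the loops at $\rho_{2p-1}$ and
$\rho_{2p}$ to be $v_p$ and $-v_p$. The last rule applies exactly when $\rho$
applies to $s(v)$. Finally, two successive passages through chains backtrack at
their common end exactly when the corresponding edges of $Z'$ do.
\end{proof}

Let $F$ be the free group on a letter $a$ and the letters $q_{i,s}$, where
$i\in\Z/10\Z$ and $s$ is a state of $\M$. The group $G$ is generated by these
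letters and by letters $\theta_i$, $i\in\Z/10\Z$, for all rules $\theta$ of
$\M$. A rule $\theta\colon s(v)\to s'(v+b)$ contributes the relations
\begin{equation}\label{rel}
q_{i,s}\,\theta_i=\theta_{i-1}\,q_{i,s'}\,a^{b_i}\ \text{ for all } i,\qquad
a\theta_i=\theta_ia\ \text{ if $\theta$ does not lock $i$}.
\end{equation}

\begin{lemma}\label{hnn}
The group $G$ is a multiple HNN extension of $F$ with stable letters
$\theta_0$. In particular, $F$ embeds in $G$.
\end{lemma}

\begin{proof}
Fix $\theta$. For $1\le i\le10$, put $P_i=q_{1,s}\cdots q_{i,s}$ and
$P'_i=q_{1,s'}a^{b_1}\cdots q_{i,s'}a^{b_i}$. Eliminate the generators
$\theta_i=P_i^{-1}\theta_0P'_i$, $1\le i\le9$. The relations (\ref{rel}) become
$$\theta_0^{-1}P_{10}\theta_0=P'_{10},\qquad
\theta_0^{-1}P_iaP_i^{-1}\theta_0=P'_ia(P'_i)^{-1}
\quad(i \text{ not locked}).$$
Consider a cycle labeled by $P_{10}$ with an $a$-loop at each vertex. Reduced
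paths in this graph have reduced labels, so the words $P_{10}$ and
$P_iaP_i^{-1}$ freely generate a subgroup of $F$. The primed words are their
images under an automorphism of $F$, and so they too freely generate a
subgroup.
\end{proof}

\section{$\M$-computations with short and long histories}

A part of a diagram over $G$ may display only some of the ten counters, so we
need to treat them separately. A {\em history} of $\M$ is a path without
backtracking in the finite graph whose vertices are the states and whose edges
are the rules. A {\em run} of the counter $i$ along a history assigns an
integer to each successive vertex of this path, subject to two conditions for
each edge $\theta^{\pm1}$:
\begin{itemize}
\item the value at the target of $\theta$ is the value at its source plus the
number $b_i$ that $\theta$ adds to this counter;
\item the value at the source is $0$ if $\theta$ locks $i$.
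\end{itemize}
Thus a computation is a history together with runs of all ten counters.

We call a history {\em long} if some subpath of it goes through a chain from
one end to the other, in either direction, and {\em short} otherwise. By (P2),
a history that never locks some counter is short.

\begin{lemma}\label{short}
Let $H$ be a short history, $\{i,i'\}$ a pair of counters, and $\ell\ge1$.

(1) The sum of a run of $i$ and a run of $i'$ along $H$ stays within $8$ of its
initial value.

(2) Suppose that we have a run of $i$ along $H$, and that either $H$ never
locks $i'$ or we also have a run of $i'$. If the first and last values of the
given runs are at most $\ell$ in absolute value, then all values of the run of
$i$ are $O(\ell)$.
\end{lemma}

\begin{proof}
(1) Between two successive visits to main states, $H$ enters a chain and leaves
it at the same end. By (P3), the sum is the same at both visits. Also by (P3),
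at any time it is within $4$ of this common value, and it is constant if $H$
visits no main state.

(2) The connecting rules cut $H$ into powers of single loops, and along such a
power a run is an arithmetic progression. So it suffices to bound the value of
$i$ at the source of each connecting rule; the value at the target differs from
it by at most $4$. By (P1), the rule locks $i$ or $i'$. In the first case the
value is $0$. In the second case we have a run of $i'$, and the value of $i$
equals the sum of the two runs. By (1), its absolute value is at most
$2\ell+8$.
\end{proof}

\begin{lemma}\label{area}
Let an $\ell$-computation of $\M$ have length $h\ge1$ and area $S$. Then either
$S=O(h\ell)$, or there is $k\ge1$ such that
\begin{equation}\label{except}
N_{k-1}=O(\ell),\qquad N_k^2=O(h),\qquad S=O(h\ell+N_k^3).
\end{equation}
\end{lemma}

\begin{proof}
If no main state occurs, apply Lemma \ref{short}(2). Otherwise cut the
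computation at its first and last visits to main states. The two outer parts
have short histories. The even counters vanish at the cuts, so the norms there
are $O(\ell)$ by Lemma \ref{short}(1). By Lemma \ref{short}(2), all norms in
the outer parts are $O(\ell)$.

By Lemma \ref{simul}, the middle part, if non-empty, corresponds to an
$O(\ell)$-computation of $Z'$. Apply Lemma \ref{Z} to the latter. In case (a)
all norms are $O(\ell)$, and so $S=O(h\ell)$. In case (b) we have
$N_{k-1}=O(\ell)$, and the $Z'$-computation has $O(N_k)$ steps and norms
$O(N_k)$. So the middle part has length $O(N_k^2)$ and area $O(N_k^3)$. An edge
$s(v)\to s'(v')$ of $Z'$ is replaced by $11+2|v|\ge|v|+|v'|$ edges. Hence $h$
is at least the area of the $Z'$-computation, which is at least $N_k^2/16$.
\end{proof}

\begin{lemma}\label{wide}
For every $k\ge1$, there is an $\M$-computation of length $O(N_k^2)$ whose
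first configuration has norm $0$, whose last configuration has norm
$O(N_{k-1})$, and whose area $S$ satisfies $N_k^3=O(S)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{simul} to a lift of (\ref{model}), which has $O(N_k)$ steps
and norms $O(N_k)$. The applications of $\zeta$ alone contribute at least
$\sum_{0\le z<N_k}2z^2$ to the area.
\end{proof}

\section{Areas of diagrams over $G$}

In this section $\Delta$ is a van Kampen diagram over (\ref{rel}) with
perimeter $n\ge1$. We assume that it is {\em reduced}: no two cells are mirror
images of each other across a common edge. Every diagram of least area for its
boundary label is reduced.

The cells corresponding to the two kinds of relations (\ref{rel}) are called
{\em $q$-cells} and {\em $a$-cells}, respectively. Thicken $\Delta$ slightly to
a disc, whose boundary circle has $n$ vertices and $n$ edges. Join the
midpoints of the two $\theta$-edges in every cell, of the two $q$-edges in
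every $q$-cell, and of the two $a$-edges in every $a$-cell. The resulting
maximal curves, together with the cells they pass through, are the
{\em $\theta$-bands}, {\em $q$-bands} and {\em $a$-bands}. An edge lying in no
cell gives a band without cells.

Bands of the same kind are disjoint, and the $q$-cells are the crossings of
$\theta$-bands with $q$-bands. A $\theta$- or $q$-band can end only on the
boundary, while an $a$-band can also end on a $q$-cell. All edges crossed by a
band point to the same side of it. So a $\theta$-band belongs to one rule and
has a {\em source side} and a {\em target side}.

The next lemma is standard \cite{SBR}, \cite{OS1}; we include a proof.

\begin{lemma}\label{bands}
There are no closed $\theta$- or $q$-bands in $\Delta$, and a $\theta$-band
crosses a $q$-band at most once.
\end{lemma}

\begin{proof}
Otherwise some disc is bounded by a closed $\theta$- or $q$-band, or is a bigon
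with one $\theta$-side and one $q$-side. Choose a minimal such disc.

Suppose it is a bigon. A $\theta$-band entering it, even at a corner, would
have to leave through the $q$-side and would cut off a smaller bigon. So the
two corner cells are consecutive in the $q$-band, and their common $q$-edge
lies on the source side of both or on the target side of both. They belong to
the same rule, and hence are mirror images, a contradiction.

Suppose the disc is bounded by a closed band. This band has no $q$-cells, since
a crossing would produce a smaller bigon. So it is a $\theta$-band made of
$a$-cells. As $\Delta$ is reduced, its $a$-edges all point the same way along
the band. Then a non-zero power of $a$ is trivial in $G$, contrary to Lemma
\ref{hnn}.
\end{proof}

Thus the $\theta$- and $q$-bands are chords of the disc, at most $n/2$ in
number. The $q$-bands cut the disc into {\em regions}. A $\theta$-band passes
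through a region at most once, and its $a$-cells in this region form a
{\em sector}, possibly empty. All $\theta$-edges of a sector have the same
label $\theta_i$, and we call $i$ the {\em type} of the sector. Since $\Delta$
is reduced, the $a$-edges of a sector all point the same way.

Consider a sector of type $i$ lying between two $q$-cells. Together with these
cells, it has on the source side one of the labels
$$(q_{i,s}\,a^x\,q_{i+1,s})^{\pm1},\qquad q_{i,s}\,a^x\,q_{i,s}^{-1},\qquad
q_{i+1,s}^{-1}\,a^x\,q_{i+1,s},$$
where $|x|$ is the number of its cells. We call the sector {\em straight} in
the first case and {\em folded} in the other two. On the target side, the
exponent sum of $a$ between the two $q$-edges is $x+b_i$ for a straight sector
and $x$ for a folded one. If $\theta$ locks $i$, then $x=0$. A folded sector is
never empty, since its two $q$-cells would then be mirror images. Hence
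{\em the type of a folded sector is not locked by its rule.}

\begin{lemma}\label{sector}
Let $R$ be one of the two parts into which a $\theta$-band cuts a region.
Suppose that $R$ meets $e$ boundary $a$-edges and $t$ other $\theta$-bands.
Then the corresponding sector has at most $e+8(t+1)$ cells. In particular,
every sector has $O(n)$ cells.
\end{lemma}

\begin{proof}
Follow the $a$-bands from the cells of the sector into $R$. None of them
returns to the sector, because its $a$-edges all point the same way. So they
end at distinct $a$-edges lying on the boundary or on $q$-cells adjacent to
$R$. Each of the $t+1$ $\theta$-bands contains at most two such $q$-cells, and
a $q$-cell has at most four $a$-edges.
\end{proof}

A {\em window} is a sequence $Q_1,\dots,Q_{12}$ of $q$-bands crossed
consecutively by some $\theta$-band. We identify it with the reversed sequence.
Its {\em strip} is the part of the disc between $Q_1$ and $Q_{12}$, and its
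{\em rows} are all the $\theta$-bands crossing both $Q_1$ and $Q_{12}$. The
$q$-bands separating $Q_1$ from $Q_{12}$ are exactly $Q_2,\dots,Q_{11}$. So
every row crosses the twelve bands consecutively and has eleven sectors in the
strip. We attach three numbers to a window:
\begin{itemize}
\item the {\em height} $h$ is the number of rows;
\item the {\em span} $\ell\ge1$ is the number of vertices of the boundary
circle on the two arcs that lie in the strip;
\item the {\em weight} $S$ is the total number of cells in the middle (sixth)
sectors of the rows.
\end{itemize}

\begin{lemma}\label{window}
For every window, either $S=O(h\ell)$, or (\ref{except}) holds for some
$k\ge1$.
\end{lemma}

\begin{proof}
A $\theta$-band meeting the strip between two rows cannot cross them, so by
Lemma \ref{bands} it is a row itself. Hence the rows pass through consecutive
cells of each $Q_j$. Since $\Delta$ is reduced, their rules form a history $H$
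of length $h$.

The sectors of the rows between $Q_j$ and $Q_{j+1}$ form the $j$-th
{\em column}. They have the same type, and they are all straight or all folded.
The facing sides of two consecutive rows have the same exponent sum of $a$
between $Q_j$ and $Q_{j+1}$, since $a$ has infinite order in $G$. So the
exponents in a straight column of type $i$ form a run of the counter $i$ along
$H$. In a folded column the exponent is constant, and $H$ never locks the type
of this column.

We claim that the first and last exponents in each column are $O(\ell)$. Apply
Lemma \ref{sector} to a sector of the first or last row, taking for $R$ the
part that faces away from the other rows. A $\theta$-band meeting $R$ is not a
row, so it has an end on one of the two boundary arcs of the strip. Thus
$e+t\le\ell$, and the claim follows.

If all columns are straight, then the first ten have ten different types and
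form an $O(\ell)$-computation of $\M$. Its area is at least $S$, and Lemma
\ref{area} applies.

If some column is folded, then $H$ is short by (P2). We show that all exponents
in the middle column are $O(\ell)$, which gives $S=O(h\ell)$. This is clear if
the middle column is folded. Otherwise let $i$ be its type. The two neighboring
columns have types $i-1$ and $i+1$, so one of them has the type $i'$ paired
with $i$. Either that column is straight and gives a run of $i'$, or it is
folded and $H$ never locks $i'$. In both cases Lemma \ref{short}(2) applies.
\end{proof}

The next two lemmas use only the planarity of the system of chords.

\begin{lemma}\label{count}
For any set $\QQ$ of $q$-bands, at most $24|\QQ|$ windows consist of bands from
$\QQ$.
\end{lemma}

\begin{proof}
Cut the boundary circle at a vertex, and list the $2|\QQ|$ ends of the bands of
$\QQ$ in order. The ends of a $\theta$-band $T$ bound an interval $I(T)$, and
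any two such intervals are nested or disjoint. Go through the $\theta$-bands in
order of non-decreasing length of $I(T)$. At the stage $T$, delete from the
list, one at a time, the remaining ends of those bands that have both ends in
$I(T)$.

Every earlier interval is contained in $I(T)$ or disjoint from it, so no end of
a band crossing $T$ has yet been deleted. Hence, just after this stage, the
entries in $I(T)$ represent exactly the bands of $\QQ$ that cross $T$, in the
order of crossing. So every window in question appears at some moment as a
block of twelve consecutive entries. There are at most $2|\QQ|$ blocks at the
start, and each of the at most $2|\QQ|$ deletions creates at most eleven new
ones.
\end{proof}

\begin{lemma}\label{large}
For every real $r>0$, the number of windows with $h\ge r$ and $\ell\ge r$ is
$O(n/r)$.
\end{lemma}

\begin{proof}
We may assume that $r\le n$. Mark $\mu=O(n/r)$ vertices of the boundary circle
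so that any $\lceil r/2\rceil$ consecutive vertices include a marked one.
Consider the tree whose vertices are the regions and whose edges are the
$q$-bands. Call a region marked if it contains a marked vertex, and let $Y$ be
the subtree spanned by the marked regions. Call a vertex of $Y$ {\em special}
if it is marked or has degree at least $3$ in $Y$. The leaves of $Y$ are
marked, so there are at most $2\mu$ special vertices, and they divide $Y$ into
fewer than $2\mu$ paths. Let $\QQ$ consist of the first twelve and the last
twelve edges of each of these paths (all its edges, if it is shorter). Then
$|\QQ|\le48\mu$.

A window is a path of twelve edges in the tree of regions. If $h\ge r$, each of
the two boundary arcs outside its strip contains at least $r$ ends of rows, and
so contains a marked vertex. Hence the path lies in $Y$. If also $\ell\ge r$,
the strip contains a marked region, and the vertex of the path nearest to this
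region is special. Therefore all twelve bands belong to $\QQ$, and Lemma
\ref{count} applies.
\end{proof}

\begin{lemma}\label{main}
There is a constant $K$ such that (\ref{upper}) holds for all $k\ge1$.
\end{lemma}

\begin{proof}
The diagram $\Delta$ has $O(n^2)$ $q$-cells by Lemma \ref{bands}. In each
$\theta$-band, all but at most twelve sectors are middle sectors of windows. By
Lemma \ref{sector}, the sectors that are not middle ones contain $O(n^2)$ cells
altogether. It remains to sum the weights of the windows.

Fix a $\theta$-band $T$. The $q$-bands crossing $T$ cut the disc into a
sequence of pieces, and the strip of a window with row $T$ is a union of eleven
consecutive pieces. So the spans of the windows with row $T$ add up to at most
$11n$. Summing over $T$, we obtain
\begin{equation}\label{sum}
\sum_{\text{windows}}h\ell\le11n\cdot\frac n2 .
\end{equation}

Say that a window has {\em level} $j\ge1$ if it satisfies (\ref{except}) with
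$j$ in place of $k$. Its height and span are then at least a fixed positive
multiple of $N_{j-1}$. By Lemma \ref{large}, there are $O(n/N_{j-1})$ windows
of level $j$, so their terms $N_j^3$ add up to
$$O(nN_j^3/N_{j-1})=O(njN_j^2).$$
Since $N_j^2=O(h)$ and $h\le n$, there is a constant $K_0$ such that the level
$j$ can occur only if $N_j^2<K_0n$. If $n\le N_{k+1}^2/K_0$, all levels are
therefore at most $k$. By Lemma \ref{window} and (\ref{sum}), the number of
cells of $\Delta$ is then
$$O\Big(n^2+n\sum_{j=1}^kjN_j^2\Big)=O(n^2+nkN_k^2).$$
This bound increases with $n$, so it holds for $f(n)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We write a configuration $s(v)$ of $\M$ as the word
$W=q_{1,s}a^{v_1}\cdots q_{10,s}a^{v_{10}}$, of length $|W|=10+|v|$. By
(\ref{rel}), if a rule $\theta$ takes $W$ to $W'$, then
$\theta_0^{-1}W\theta_0=W'$ in $G$. The following argument is that of
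\cite{OS1}.

\begin{lemma}\label{copies}
Let $W_0\to\dots\to W_h$ be an $\M$-computation, let $H$ be its history written
in the letters $\theta_0$, and let $m\ge1$. Then the word
$H^{-1}W_0^mHW_h^{-m}$ is trivial in $G$, and its area is at least
$\frac m5\sum_{j=1}^h|W_j|$.
\end{lemma}

\begin{proof}
If $H_j$ is the prefix of $H$ of length $j$, then $H_j^{-1}W_0^mH_j=W_j^m$ in
$G$. In particular, the word is trivial. Take a diagram of least area for it.
No $\theta$-band has both ends on the same copy of $H$, since an innermost such
band would join two adjacent mutually inverse letters. So for each $j$ a
$\theta$-band joins the $j$-th letters of the two copies.

The label of one side of this band is a word in the generators of $F$. It
equals $W_j^m$ in $G$, and hence in $F$. The word $W_j^m$ is reduced, and a
cell contributes at most five letters to a side. So the band has at least
$m|W_j|/5$ cells.
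\end{proof}

\begin{lemma}\label{low}
There is a constant $K$ such that (\ref{lower}) holds for all $k\ge1$.
\end{lemma}

\begin{proof}
Apply a loop of $\M$ $h$ times, starting from the zero vector. With $m=1$,
Lemma \ref{copies} gives $f(4h+20)\ge h^2/5$. So $n^2=O(f(n))$ for large $n$.

For the computation of Lemma \ref{wide}, the word in Lemma \ref{copies} has
length at most $C(N_k^2+mN_{k-1})$ and area at least $mN_k^3/C$, where $C$ is a
constant. If $n\ge2CN_k^2$, take $m=\lfloor n/(2CN_{k-1})\rfloor\ge1$. The
length is then at most $n$, and
$$f(n)\ge\frac{nN_k^3}{4C^2N_{k-1}}\ge\frac{nkN_k^2}{C^2}.$$
The two estimates together give (\ref{lower}).
\end{proof}

\noindent{\bf Proof of the theorem.} The group $G$ is finitely presented, and
it is a multiple HNN extension of a free group by Lemma \ref{hnn}. Fix a
positive integer $K$ large enough for both Lemma \ref{main} and Lemma
\ref{low}. Since $k!\le N_k\le6^kk!$, the number $\log N_k$ has order
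$k\log k$. Hence, for large $k$,
\begin{equation}\label{psi}
kn^2=O(\Psi(n))\ \text{ and }\ \Psi(n)=O(kn^2)\quad\text{whenever }\
N_k^2/K\le n\le KN_{k+1}^2 .
\end{equation}
Put $c_4=2K$ and $c_5=K^{-2}$. The sequences below are indexed by the
sufficiently large integers $k$.

(1) The lower bound follows from (\ref{lower}). Given a large $n$, choose $k$
with $N_k^2/K<n\le N_{k+1}^2/K$. Then $f(n)=O(kn^2)$ by (\ref{upper}), and this
is $O(\Psi(n))$ by (\ref{psi}).

(2) Put $n_k=KN_k^2$. By (\ref{lower}), $f(n_k)\ge K^{-2}kn_k^2$. By
(\ref{psi}), this is at least $c_3\Psi(n_k)$ for a positive constant $c_3$.

(3), (4) By (\ref{upper}), we have $f(x)\le2Kx^2$ for all integers $x$ with
$$kN_k^2\le x\le N_{k+1}^2/K=(4k+6)^2N_k^2/K.$$
For large $k$, this interval contains the number $n'_k=kN_k^2$. It also
contains the interval $[d_k/\lambda_k,\ \lambda_kd_k]$, where
$d_k=k^{3/2}N_k^2$ and $\lambda_k=k^{1/4}$.

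(5) If $x\le c_5n_k=N_k^2/K$, then (\ref{upper}) applies with $k-1$ in place of
$k$ and gives
$$f(x)\le K\big(x^2+x(k-1)N_{k-1}^2\big)\le2Kn_k^2 .$$
Together with (2), this shows that $f([c_5n_k])/f(n_k)\to0$. \qed

\end{document}
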